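# Exact $L^1$ asymptotics and a sharp integrability criterion for compressible viscoelastic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishigaki proved that perturbations of the rest state of the compressible viscoelastic system in $\mathbb R^3$ grow at most like $t^{1/2}$ in $L^1$, if the data lie in $W^{2,1}$ and are small in $H^4\cap L^1$. We determine the $L^1$ behaviour in every dimension $d\ge2$, for every global weak solution with integrable data in a natural energy class, without smallness. The $W^{2,1}$ hypothesis is replaced by a necessary and sufficient condition involving only the initial density and the coefficients. This condition can fail for arbitrarily small data in $L^1\cap H^\infty$. When it holds, $t^{-(d-1)/4}$ times the $L^1$ norm converges to an explicit positive multiple of the modulus of the total momentum. The results apply to all integrable data that are small in the critical Besov norm.

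## 1. Introduction

On $\mathbb R^d$, $d\ge2$, consider

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_tF+v\cdot\nabla F=(\nabla v)F,\\
&\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)-\mathcal Av+\nabla P(\rho)=\beta^2\operatorname{div}(\rho FF^\top),
\end{aligned}\tag{1.1}
$$

where $\mathcal A=\nu\Delta+(\nu+\nu')\nabla\operatorname{div}$. We assume $\nu>0$, $2\nu+\nu'>0$ and $\beta>0$, and that $P$ is smooth with $\gamma^2:=P'(1)>0$. We write $(\nabla v)_{jk}=\partial_kv_j$ and take divergences of matrices row by row. The constraints are

$$\rho\det F=1,\qquad\text{the rows of }F^{-1}\text{ are curl-free}.\tag{1.2}$$

For perturbations decaying at infinity, these are equivalent to the customary constraints $F_{ml}\partial_mF_{jk}=F_{mk}\partial_mF_{jl}$ and $\operatorname{div}(\rho F^\top)=0$. This follows from $\partial F=-F(\partial F^{-1})F$, the formula $\rho F^\top=(\rho\det F)\operatorname{cof}F^{-1}$, and the Piola identity.

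Throughout,

$$\phi=\rho-1,\qquad u=(\phi,v,F-I),\qquad u_0=u(0),\qquad \alpha=\frac{d-1}4.$$

### Known results

Qian–Zhang [13] and Hu–Wang [5] constructed small global solutions in critical Besov spaces. Hu–Wu [6] and Pan–Xu [12] proved decay at the rate of the heat kernel in $L^p$, $p\ge2$. Building on the theory of diffusion waves [3, 10, 15], Ishigaki [7] obtained the diffusion-wave rates for $1<p\le\infty$ in $\mathbb R^3$. Bai–Zhang [1] obtained pointwise bounds for small, smooth, spatially localized data.

To my knowledge, the best result for $p=1$ is Ishigaki's theorem [8, Theorem 3.2]. If $d=3$, $u_0\in W^{2,1}$, and $u_0$ is small in $H^4\cap L^1$, then

$$\|u(t)\|_1\le C(1+t)^{1/2}\big(\|u_0\|_{W^{2,1}}+\|u_0\|_{H^4}\big).\tag{1.3}$$

For a related damped elastic wave equation in $\mathbb R^3$, Kagei–Takeda [9, Theorem 3.3] proved the same rate and an $L^1$ approximation by diffusion waves. They also assume small data with strain in $W^{2,1}$.

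A matching lower bound is stated in [8, Theorem 3.3] under the hypothesis $|\hat\phi_0|>c_0>0$ near $\xi=0$. However, the constraints force $\hat\phi_0(0)=0$ for integrable data (Lemma 5 below). That hypothesis is therefore never satisfied, and [8] does not settle whether (1.3) is sharp.

### New results

Call a distributional solution of (1.1)–(1.2) on $[0,\infty)$ **admissible** if $u$ is weakly continuous in $L^2$, $\rho>0$, $|F|+|F^{-1}|\le\Lambda$ for some constant $\Lambda$, and

$$E:=\sup_{t\ge0}\big(\|u(t)\|_2+\|\nabla F(t)\|_2\big)+\|\nabla u\|_{L^2(0,\infty;L^2)}<\infty.$$

Neither $E$ nor $F-I$ is assumed small. Unless indicated otherwise, constants depend only on $d,\nu,\nu',\beta,P$ and $\Lambda$.

Shear waves ($j=1$) and pressure waves ($j=2$) have the parameters

$$\nu_1=\nu,\quad \nu_2=2\nu+\nu',\qquad c_1=\beta,\quad c_2=\sqrt{\beta^2+\gamma^2},\qquad a_j=c_j^2/\nu_j.$$

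For $\omega\in S^{d-1}$, let $\Pi_2(\omega)=\omega\otimes\omega$ and $\Pi_1=I-\Pi_2$.

Two explicit functions describe the solution in $L^1$. The first is a singular part:

$$u^\sharp(t)=\big(0,0,\theta(t)\mathcal H\phi_0\big),\qquad \theta(t)=e^{-a_2t}-e^{-a_1t},\qquad \mathcal H=\nabla^2(1-\Delta)^{-1}.$$

The second is a pair of spherical fronts determined by the total momentum $M=\int\rho_0v_0\,dx$. With $\omega=x/|x|$ and $\Pi_j=\Pi_j(\omega)$, set

$$
\begin{aligned}
\Phi(z)&=(2\pi)^{-\frac{d+1}2}\int_0^\infty\sigma^{2\alpha}e^{-\sigma^2/2}\cos(z\sigma-\pi\alpha)\,d\sigma,\\
w_j(t,x)&=\mathbf 1_{\{|x|<2c_jt\}}\,(c_jt)^{-2\alpha}(\nu_jt)^{-\alpha-\frac12}\,\Phi\Big(\frac{|x|-c_jt}{\sqrt{\nu_jt}}\Big),\\
u^{\rm w}(t,x)&=\sum_{j=1}^2w_j(t,x)\big(c_j^{-1}\omega\cdot\Pi_jM,\ \Pi_jM,\ -c_j^{-1}\Pi_jM\otimes\omega\big).
\end{aligned}
$$

**Theorem 1.** *Let $u$ be admissible with $u_0\in L^1$. Put*

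$$\mathcal B=(\|u_0\|_1+E)e^{CE^2}\quad(d=2),\qquad \mathcal B=\|u_0\|_1+E+E^{\frac{2d-2}{d-2}}\quad(d\ge3).$$

*(a) For all $t\ge0$, $\ \|u(t)-u^\sharp(t)\|_1\le C\mathcal B(1+t)^\alpha$.*

*(b) As $t\to\infty$, $\ \|u(t)-u^\sharp(t)-u^{\rm w}(t)\|_1=o(t^\alpha)$.*

*(c) If $d\ge3$ and $|x|u_0\in L^1$, the norm in (b) is $O(t^{\alpha-1/2}+|M|\log t)$, with a constant depending on $u$.*

We use Euclidean norms for vectors and Frobenius norms for matrices. Define the finite positive constants

$$\kappa_j=a_j^\alpha\,\|\Phi\|_{L^1(\mathbb R)}\int_{S^{d-1}}|\Pi_j(\omega)e_1|\,d\omega.$$

For $d=3$ one has $\Phi(z)=\frac12(2\pi)^{-3/2}ze^{-z^2/2}$, so $\kappa_1=\sqrt{\pi a_1/8}$ and $\kappa_2=\sqrt{a_2/(2\pi)}$.

**Corollary 2.** *Let $u$ be admissible with $u_0\in L^1$. Then $\|(\phi,v)(t)\|_1\le C\mathcal B(1+t)^\alpha$, and*

$$\lim_{t\to\infty}t^{-\alpha}\|\phi(t)\|_1=\frac{\kappa_2}{c_2}|M|,\qquad \lim_{t\to\infty}t^{-\alpha}\|v(t)\|_1=(\kappa_1+\kappa_2)|M|.$$

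*The following are equivalent:*

1. *$F(t)-I\in L^1$ for some $t>0$;*
2. *$F(t)-I\in L^1$ for all $t\ge0$;*
3. *$a_1=a_2$, or $(1-\Delta)^{-1}\phi_0\in W^{2,1}$.*

*If they hold, then*

$$\|u(t)\|_1\le C\mathcal B(1+t)^\alpha+\|\theta(t)\mathcal H\phi_0\|_1,\tag{1.4}$$

$$\lim_{t\to\infty}t^{-\alpha}\|F(t)-I\|_1=\Big(\frac{\kappa_1}{c_1}+\frac{\kappa_2}{c_2}\Big)|M|.$$

Thus the rate $t^\alpha$ is attained exactly when $M\neq0$. Condition 3 holds if $\phi_0\in W^{s,1}$ or $|x|^s\phi_0\in L^1$ for some $s>0$; see the remark after Lemma 6. In particular, for $d=3$ and $(1+|x|)u_0\in L^1$, the solution is bounded in $L^1$ if and only if $M=0$.

We do not claim that arbitrary large data have admissible solutions. The next theorem provides them under smallness in the critical norm alone.

**Theorem 3.** *There is $\varepsilon_0>0$ with the following property. Suppose that $u_0\in L^1$ satisfies (1.2) and*

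$$\varepsilon:=\|u_0\|_{\dot B^{d/2-1}_{2,1}}+\|(\phi_0,F_0-I)\|_{\dot B^{d/2}_{2,1}}\le\varepsilon_0.$$

*Then the global solution of [5, 12, 13] is admissible, and $\mathcal B\le C(\|u_0\|_1+\varepsilon)$.*

For $d=3$ we have $\varepsilon\le C\|u_0\|_{H^2}$ and $\|\mathcal H\phi_0\|_1\le C\|\phi_0\|_{W^{2,1}}$. Hence (1.4) contains (1.3). Finally, condition 3 is a real restriction.

**Theorem 4.** *Suppose $a_1\ne a_2$. For every $k$ there are data $u_0\in L^1\cap H^\infty$ as in Theorem 3, arbitrarily small in $L^1\cap H^k$, such that $F(t)-I\notin L^1$ for every $t>0$.*

The use of the displacement gradient $I-F^{-1}$ follows [7, 8]. Section 5 uses Schonbek's Fourier splitting [14]. Theorem 4 rests on Ornstein's non-inequality [11], in the spirit of Bonami–Poornima [2].

**Notation.** We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\delta=\frac12\min_jc_j/\nu_j$. Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. For dyadic $\lambda\in\delta2^{\mathbb Z}$, let $\chi_\lambda=\chi(\cdot/\lambda)$ and $\eta_\lambda=\chi_\lambda-\chi_{\lambda/2}$. Write $f^{\rm lo}=\chi_\delta(D)f$ and $f^{\rm hi}=f-f^{\rm lo}$. In Sections 2–6, $u$ is admissible and $u_0\in L^1$.

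## 2. A conservative reformulation

Put

$$A=I-F^{-1},\qquad m=\rho v,\qquad U=(A,m),\qquad JU=(-\operatorname{tr}A,\ m,\ A).$$

The matrix $F$ ranges in a compact set of matrices with positive determinant, and $\rho=\det(I-A)$. Hence $|\phi|+|A|\lesssim|F-I|$ and $|\nabla\phi|+|\nabla A|\lesssim|\nabla F|$. By Taylor's formula,

$$|U|\lesssim|u|,\qquad |u-JU|\lesssim|F-I|\,|u|,\qquad |\phi+\operatorname{tr}A|\lesssim|F-I|^2.\tag{2.1}$$

The equation for $F$ shows that $F\in W^{1,1}_{\rm loc}$ in space-time, so the chain rule applies to $F^{-1}$. Using (1.2),

$$\partial_tF^{-1}=-v\cdot\nabla F^{-1}-F^{-1}\nabla v=-\nabla(F^{-1}v).$$

The stress has the expansion

$$\beta^2\rho FF^\top-P(\rho)I=(\beta^2-P(1))I+\beta^2(A+A^\top)+(\gamma^2-\beta^2)(\operatorname{tr}A)I+\Sigma,$$

with $|\Sigma|\lesssim|F-I|^2$. Since $\operatorname{div}A^\top=\nabla\operatorname{tr}A$, we obtain

$$\partial_tU=\mathcal LU+N,\qquad \mathcal LU=\big(\nabla m,\ \beta^2\operatorname{div}A+\gamma^2\nabla\operatorname{tr}A+\mathcal Am\big),\tag{2.2}$$

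where

$$N=(\nabla f,\ \operatorname{div}g+\mathcal Ah),\qquad f=-(A+\phi I)v,\quad g=\Sigma-\rho v\otimes v,\quad h=-\phi v.$$

We may also write $N=(\nabla f,\operatorname{div}G)$ with $G=g+\nu\nabla h+(\nu+\nu')(\operatorname{div}h)I$. Pointwise,

$$|f|+|g|+|h|\lesssim|u|^2,\qquad |\nabla f|+|G|\lesssim|u|\,(|u|+|\nabla u|).\tag{2.3}$$

The symbol $\mathcal L(\xi)$ is a polynomial vanishing at $0$. For $\xi\ne0$ it preserves the space $\mathcal G_\xi=\{(i\psi\otimes\xi,n):\psi,n\in\mathbb C^d\}$, which contains $\hat U(t,\xi)$ and $\hat N(t,\xi)$. Write $\Pi_j=\Pi_j(\xi/|\xi|)$. On $\mathcal G_\xi$ the linear equation says that $n=\psi'$ and that $\Pi_j\psi$ solves

$$z''+\nu_j|\xi|^2z'+c_j^2|\xi|^2z=0.\tag{2.4}$$

Let $k_j(t,\xi)$ and $\ell_j(t,\xi)$ be the solutions of (2.4) with $(z,z')(0)=(0,1)$ and $(1,0)$, respectively. Then $\ell_j'=-c_j^2|\xi|^2k_j$. Consequently $e^{t\mathcal L(\xi)}$ agrees on $\mathcal G_\xi$ with

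$$\mathsf S(t,\xi)(B,n)=\sum_{j=1}^2\big(\ell_j\Pi_jB+ik_j\Pi_jn\otimes\xi,\ \ ic_j^2k_j\Pi_jB\xi+k_j'\Pi_jn\big).\tag{2.5}$$

By Rellich's theorem $F$ is continuous in time with values in $L^2_{\rm loc}$, so $U$ is weakly continuous in $L^2$. On every frequency ball, (2.2) is an ordinary differential equation in $L^2$ with bounded generator and bounded forcing. Thus, for every $t$ and almost every $\xi$,

$$\hat U(t)=\mathsf S(t)\hat U_0+\int_0^t\mathsf S(t-s)\hat N(s)\,ds.\tag{2.6}$$

**Lemma 5.** *We have $\int U_0\,dx=(0,M)$ and $\int\phi_0\,dx=0$.*

*Proof.* The function $\hat A_0$ is continuous, and $\hat A_0(\xi)e=0$ whenever $\xi\neq0$ and $e\perp\xi$. Letting $\xi\to0$ in $e^\perp$ gives $\hat A_0(0)e=0$ for every $e$. Hence $\int A_0=0$.

The matrix $Q_0=\operatorname{cof}(I-A_0)-I$ lies in $L^1\cap L^2$ and is divergence-free. So $\hat Q_0(\xi)\xi=0$. This gives $\int Q_0=0$ by continuity, and $\int Q_0:A_0=0$ by Plancherel's theorem. Now integrate the identity

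$$d\,\phi_0=(I+Q_0):(I-A_0)-d=\operatorname{tr}Q_0-\operatorname{tr}A_0-Q_0:A_0.\qquad\square$$

## 3. High frequencies

**Lemma 6.** *Let $b$ be smooth with $|\partial^\mu b(\xi)|\le C_\mu\langle\xi\rangle^{n-|\mu|}$ for all $\mu$.*

*(i) If $n\le-1$, then $b(D)$ is bounded on $L^1$.*

*(ii) If $n=0$ and $1<q<\infty$, then $\|b(D)w\|_1\lesssim_q\sum_Q\|w\|_{L^q(Q)}$, where $Q$ runs over the unit lattice cubes. In particular,*

$$|w|\le|w_1||w_2|\quad\Longrightarrow\quad\|b(D)w\|_1\lesssim\|w_1\|_{H^1}\|w_2\|_2.\tag{3.1}$$

*The constants are bounded by a multiple of the sum of finitely many $C_\mu$.*

*Proof.* Rescaling and integration by parts give $|\mathcal F^{-1}(\eta_\lambda b)(x)|\lesssim\lambda^{d+n}\langle\lambda x\rangle^{-d-1}$ for $\lambda>\delta$. Summation proves (i). For $n=0$ it shows that the kernel of $b(D)$ is $O(|x|^{-d-1})$ on $|x|\ge1$.

By Mikhlin's theorem, $b(D)$ is bounded on $L^q$. Use this on the triple of $Q$, and the kernel bound outside it, to get $\|b(D)(\mathbf 1_Qw)\|_1\lesssim\|w\|_{L^q(Q)}$. Summing over $Q$ proves (ii).

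For $q=2d/(2d-1)$, the Hölder and Sobolev inequalities give $\|w\|_{L^q(Q)}\lesssim\|w_1\|_{H^1(Q)}\|w_2\|_{L^2(Q)}$. Cauchy–Schwarz in $Q$ yields (3.1). $\square$

*Remark.* The lemma applies to $\mathcal H$ with $n=0$. The dyadic kernel bound shows that $\mathcal H$ maps $B^0_{1,1}$, and hence $W^{s,1}$ for $s>0$, into $L^1$. If instead $\langle x\rangle^s\phi_0\in L^1$, take $1<q<1+s/d$. Since $\phi_0$ is bounded, Hölder's inequality gives $\sum_Q\|\phi_0\|_{L^q(Q)}\lesssim\sum_Q\|\phi_0\|_{L^1(Q)}^{1/q}<\infty$. So again $\mathcal H\phi_0\in L^1$.

Say that $b(t,\xi)$ has *damped order $n$* if $|\partial_\xi^\mu b|\le C_\mu e^{-ct}|\xi|^{n-|\mu|}$ for all $\mu$, $t\ge0$ and $|\xi|\ge\delta$, with some $c>0$.

**Lemma 7.** *With $\mathcal A(\xi)=-|\xi|^2\sum_j\nu_j\Pi_j$,*

$$\mathsf S(t,\xi)(B,n)=\big(e^{-a_1t}B+\theta(t)\Pi_2B,\ e^{t\mathcal A(\xi)}n\big)+\mathsf R(t,\xi)(B,n),\tag{3.2}$$

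*where $\mathsf R$ has damped order $-1$.*

*Proof.* By (2.5), it suffices to show that $k_j$, $\ell_j-e^{-a_jt}$ and $k_j'-e^{-\nu_j|\xi|^2t}$ have damped order $-2$. We drop the index $j$ and put $r=|\xi|$.

On a compact annulus, the characteristic roots of (2.4) stay in a compact subset of the open left half-plane. Cauchy's formula for the exponential of the companion matrix gives the bounds there.

For large $r$ the roots are

$$z_+=\frac{-2a}{1+\sqrt{1-4a/(\nu r^2)}},\qquad z_-=-\nu r^2-z_+.$$

Thus $z_++a$ and $(z_+-z_-)^{-1}$ are symbols of order $-2$, and $e^{z_\pm t}$ have damped order $0$. Moreover,

$$k=\frac{e^{z_+t}-e^{z_-t}}{z_+-z_-},\qquad \ell=e^{z_+t}-z_+k,\qquad k'=e^{z_-t}+z_+k.$$

It remains to note that

$$e^{z_+t}-e^{-at}=t(z_++a)\int_0^1e^{(-a+\sigma(z_++a))t}\,d\sigma,\qquad e^{z_-t}-e^{-\nu r^2t}=-tz_+\int_0^1e^{-(\nu r^2+\sigma z_+)t}\,d\sigma$$

have damped order $-2$. For the second, use $\nu r^2+\sigma z_+\ge\nu r^2/2$ and $t(r^2t)^pe^{-\nu r^2t/2}\lesssim_pr^{-2}e^{-ct}$. $\square$

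The symbol

$$e^{\mathcal A(\xi)}=e^{-\nu_1|\xi|^2}I+\frac{e^{-\nu_2|\xi|^2}-e^{-\nu_1|\xi|^2}}{|\xi|^2}\,\xi\otimes\xi$$

is a Schwartz function. By scaling,

$$\|\nabla^ke^{t\mathcal A}\|_{L^1\to L^1}\lesssim_k t^{-k/2}.\tag{3.3}$$

For $k=2$ this is not integrable at $t=0$, so the term $\mathcal Ah$ needs a separate argument.

**Lemma 8.** *With $t_0=\max(t-1,0)$,*

$$\Big\|\int_{t_0}^te^{(t-s)\mathcal A}\mathcal A(\phi v)(s)\,ds\Big\|_1\lesssim E^2.$$

*Proof.* The continuity equation gives $\|\phi(t)-\phi(s)\|_{H^{-1}}\lesssim E|t-s|$. Interpolating with the $H^1$ bound, and using that bound again for translations, we get

$$\|\phi(s,\cdot-y)-\phi(t,\cdot)\|_2\lesssim E\big(|y|+|t-s|^{1/2}\big).$$

The kernel of $e^{\tau\mathcal A}\mathcal A$ is $\Gamma_\tau=\tau^{-1-d/2}\Gamma_1(\cdot/\sqrt\tau)$, with $\Gamma_1$ Schwartz. Write the integrand as

$$\phi(t,x)\,(\Gamma_{t-s}*v(s))(x)+\int\Gamma_{t-s}(y)\big(\phi(s,x-y)-\phi(t,x)\big)v(s,x-y)\,dy.$$

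The second term has $L^1$ norm $O(E^2(t-s)^{-1/2})$, which is integrable in $s$. For the first, let $t_0\le s_1<s_2<t$. Cauchy–Schwarz gives

$$\int_{s_1}^{s_2}|\xi|^2e^{-c|\xi|^2(t-s)}|\hat v(s,\xi)|\,ds\lesssim\Big(\int_{s_1}^{s_2}|\xi|^2|\hat v(s,\xi)|^2ds\Big)^{1/2}.$$

By Plancherel's theorem, $\int_{t_0}^{s_2}\Gamma_{t-s}*v(s)\,ds$ converges in $L^2$ as $s_2\uparrow t$, to a limit of norm $O(E)$. Multiplication by $\phi(t)\in L^2$ completes the proof. $\square$

**Proposition 9.** *For all $t\ge0$,*

$$\|u(t)-u^\sharp(t)-JU^{\rm lo}(t)\|_1\lesssim\|u_0\|_1+E^2.$$

*Proof.* Multiply (2.6) by $1-\chi_\delta$ and insert (3.2).

*The initial term.* By Lemma 6(i) and (3.3), every contribution has $L^1$ norm $O(\|u_0\|_1)$, except the one containing $\theta(t)\Pi_2\hat A_0$. Since $\hat U_0\in\mathcal G_\xi$, we have $\Pi_2\hat A_0=(\operatorname{tr}\hat A_0)\Pi_2$. The symbol $(1-\chi_\delta)\Pi_2-\langle\xi\rangle^{-2}\xi\otimes\xi$ has order $-2$. So the remaining contribution equals $(-\theta(t)\mathcal H\operatorname{tr}A_0,0)$, up to $O(\|u_0\|_1)$ in $L^1$. By (2.1) and (3.1),

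$$\|\mathcal H(\phi_0+\operatorname{tr}A_0)\|_1\lesssim\|F_0-I\|_{H^1}^2\lesssim E^2.$$

*The Duhamel term.* Apart from the part containing $e^{(t-s)\mathcal A}$, it consists of symbols of damped order $0$ acting on $\nabla f$ and $G$. By (2.3) and (3.1), these contribute at most

$$C\int_0^te^{-c(t-s)}\|u(s)\|_{H^1}^2\,ds\lesssim E^2.$$

It remains to bound

$$\int_0^t(1-\chi_\delta(D))\,e^{(t-s)\mathcal A}(\operatorname{div}g+\mathcal Ah)(s)\,ds.$$

We have $\|g\|_1+\|h\|_1\lesssim E^2$. For $t-s\ge1$, the symbol $(1-\chi_\delta)e^{(t-s)\mathcal A(\xi)}$ is $O(e^{-c(t-s)})$ in the Schwartz class. For $t-s\le1$, use the boundedness of $1-\chi_\delta(D)$ on $L^1$, together with (3.3) for $g$ and Lemma 8 for $h$. The total is $O(E^2)$.

We have shown that $\|U^{\rm hi}(t)-(\theta(t)\mathcal H\phi_0,0)\|_1\lesssim\|u_0\|_1+E^2$. Now apply $J$. The function $\operatorname{tr}\mathcal H\phi_0=(1-\Delta)^{-1}\phi_0-\phi_0$ has $L^1$ norm at most $2\|\phi_0\|_1$, and $\|u-JU\|_1\lesssim E^2$ by (2.1). The proposition follows. $\square$

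## 4. Low frequencies

We first record a quantitative form of the classical far-field expansion of a wave. For $\tau>0$, $r>0$ and $\omega\in S^{d-1}$, define

$$\mathcal W^\pm_\tau b\,(r\omega)=\mathbf 1_{\{r<2\tau\}}(2\pi)^{-\frac{d+1}2}\tau^{-2\alpha}\int_0^\infty\sigma^{2\alpha}e^{\pm i((r-\tau)\sigma-\pi\alpha)}\,b(\pm\sigma\omega)\,d\sigma.$$

Let $[b]_\lambda=\|(\eta_\lambda b)(\lambda\,\cdot)\|_{C^{n_0}}$, where $n_0=n_0(d)$ is sufficiently large.

**Lemma 10.** *For all dyadic $\lambda$ and $\tau>0$,*

$$\|\mathcal W^\pm_\tau(\eta_\lambda b)\|_1\lesssim(\lambda\tau)^{2\alpha}[b]_\lambda.$$

*If $\lambda\tau\ge\tau_0>0$, then*

$$\big\|\mathcal F^{-1}(e^{\mp i\tau|\xi|}\eta_\lambda b)-\mathcal W_\tau^\pm(\eta_\lambda b)\big\|_1\lesssim_{\tau_0}(\lambda\tau)^{2\alpha-1}[b]_\lambda.$$

*Proof.* By scaling we may take $\lambda=1$ and replace $\eta_\lambda b$ by a function $b$ supported in $\frac12\le|\xi|\le2$, with $\|b\|_{C^{n_0}}\le1$. We treat the upper sign. The other follows by complex conjugation and reflection of $b$.

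Integration by parts in $\sigma$ gives $|\mathcal W_\tau^+b|\lesssim\tau^{-2\alpha}\langle r-\tau\rangle^{-d-1}$. Since $d-1=4\alpha$, the first estimate follows.

Now let $\tau\ge\tau_0$. Outside the shell $\tau/2<r<2\tau$, the phase $x\cdot\xi-\tau|\xi|$ has gradient of size at least $(r+\tau)/3$. So both functions being compared are $O((r+\tau)^{-d-1})$ there. This region contributes $O(\tau^{-1})$.

Inside the shell, stationary phase [4, Theorem 7.7.5] at $\omega'=\pm\omega$ gives

$$\int_{S^{d-1}}e^{ir\sigma\omega\cdot\omega'}b(\sigma\omega')\,d\omega'=\Big(\frac{2\pi}{r\sigma}\Big)^{2\alpha}\sum_\pm\sum_{n=0}^de^{\pm i(r\sigma-\pi\alpha)}\frac{b_n^\pm(\sigma\omega)}{(r\sigma)^n}+O(r^{-d-1}).$$

Here $b_0^\pm(\xi)=b(\pm\xi)$, and $b_n^\pm$ is a combination of angular derivatives of $b_0^\pm$ of order at most $2n$. Multiply by $(2\pi)^{-d}\sigma^{d-1}e^{-i\tau\sigma}$ and integrate in $\sigma$.

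The term $(+,0)$ gives $(\tau/r)^{2\alpha}\mathcal W_\tau^+b$. After three integrations by parts, the term $(\pm,n)$ is $O(\tau^{-2\alpha-n}\langle r\mp\tau\rangle^{-3})$. Since $|(\tau/r)^{2\alpha}-1|\lesssim|r-\tau|/\tau$, the difference to be estimated is

$$O\big(\tau^{-2\alpha-1}\langle r-\tau\rangle^{-2}+\tau^{-d-1}\big)$$

in the shell. Its integral over the shell is $O(\tau^{2\alpha-1})$. $\square$

Now let $\xi=r\omega$ with $r\le2\delta$. Put $s_j(r)=(1-\nu_j^2r^2/(4c_j^2))^{1/2}$ and $\vartheta_j=c_jrs_jt$. Solving (2.4),

$$rk_j=e^{-\nu_jr^2t/2}\frac{\sin\vartheta_j}{c_js_j},\qquad \ell_j,\ k_j'=e^{-\nu_jr^2t/2}\Big(\cos\vartheta_j\pm\frac{\nu_jr}{2c_js_j}\sin\vartheta_j\Big),$$

where the upper sign belongs to $\ell_j$. Therefore

$$\mathsf S=\sum_{j,\pm}e^{\mp ic_jrt}\,\mathsf T_j^\pm,\qquad \mathsf T_j^\pm=e^{-\nu_jr^2t/2\,\pm\, ic_jtr(1-s_j(r))}\,\mathsf Q_j^\pm(r,\omega).\tag{4.1}$$

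The matrices $\mathsf Q_j^\pm$ are independent of $t$ and smooth on $[0,2\delta]\times S^{d-1}$. By (2.5),

$$\mathsf Q_j^\pm(0,\omega)(0,M)=\tfrac12V_j(\pm\omega),\qquad V_j(\omega):=\big(-c_j^{-1}\Pi_jM\otimes\omega,\ \Pi_jM\big).$$

Formula (4.1) also shows that

$$|\mathsf S(t,\xi)|\lesssim e^{-c|\xi|^2t}\qquad(|\xi|\le2\delta).\tag{4.2}$$

Define $b_j^\pm(t,\xi)=\frac12e^{-\nu_jr^2t/2}V_j(\pm\omega)$ for all $\xi\ne0$. The substitution $\sigma\mapsto\sigma/\sqrt{\nu_jt}$ gives

$$W(t,x):=\sum_{j,\pm}\mathcal W^\pm_{c_jt}b_j^\pm=\sum_jw_j(t,x)V_j(x/|x|),\qquad JW=u^{\rm w}.\tag{4.3}$$

Note that $r(1-s_j(r))$ is $r^3$ times a smooth function. Powers of $\lambda^2t$ can be absorbed into the Gaussian factor. Hence, for $\lambda\le\delta$ and $|\mu|\le2$,

$$[\xi^\mu\mathsf T_j^\pm]_\lambda\lesssim\lambda^{|\mu|}e^{-c\lambda^2t},\qquad [\mathsf T_j^\pm(0,M)-b_j^\pm]_\lambda\lesssim|M|\lambda e^{-c\lambda^2t},\tag{4.4}$$

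where $\mathsf T_j^\pm(0,M)$ denotes the matrix applied to the vector $(0,M)$. Also $[b_j^\pm]_\lambda\lesssim|M|e^{-c\lambda^2t}$ for every $\lambda$.

Let $\lambda_t$ be the largest dyadic number not exceeding $\delta/\max(1,t)$. Define the matrix kernel $K_t$ by

$$\hat K_t=\chi_{\lambda_t}e^{t\mathcal L(\xi)}+\sum_{\lambda_t<\lambda\le\delta}\eta_\lambda\mathsf S(t,\xi).\tag{4.5}$$

It agrees with $\chi_\delta\mathsf S(t)$ on $\mathcal G_\xi$. So (2.6) gives

$$U^{\rm lo}(t)=K_t*U_0+\int_0^tK_{t-s}*N(s)\,ds.\tag{4.6}$$

**Proposition 11.** *For $k=0,1,2$ and $t\ge0$,*

$$\|\nabla^kK_t\|_1\lesssim(1+t)^{\alpha-k/2}.\tag{4.7}$$

*For $t\ge2$,*

$$\|K_t*U_0-W(t)\|_1\lesssim t^\alpha\int\min\Big(1,\frac{|x|}{\sqrt t}\Big)|u_0|\,dx+|M|\big(t^{\alpha-\frac12}+\log t\big).\tag{4.8}$$

*Proof.* The polynomials $\xi\mapsto t\mathcal L(\lambda_t\xi)$ have uniformly bounded coefficients. Hence $\chi(\xi)e^{t\mathcal L(\lambda_t\xi)}$ is bounded in $C_c^\infty$. The first term of (4.5) therefore contributes $O(\lambda_t^k)=O((1+t)^{-k})$ to (4.7).

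The other terms occur only when $t>1$, and they satisfy $\lambda t>\delta$. By Lemma 10, (4.1) and (4.4), they contribute at most

$$C\sum_\lambda\lambda^k(\lambda t)^{2\alpha}e^{-c\lambda^2t}\lesssim t^{\alpha-k/2}.$$

This proves (4.7).

It follows that $\|K_t(\cdot-y)-K_t\|_1\lesssim t^\alpha\min(1,|y|/\sqrt t)$ for $t\ge2$. By Lemma 5, the $L^1$ distance between $K_t*U_0$ and the matrix–vector product $K_t\,(0,M)$ is bounded by the first term in (4.8).

To compare $K_t\,(0,M)$ with $W(t)$, insert $b_j^\pm=\sum_\lambda\eta_\lambda b_j^\pm$ in (4.3). By Lemma 10, the ranges $\lambda\le\lambda_t$ and $\lambda>\delta$ contribute $O(|M|)$. So does the first term of (4.5). In the remaining range, Lemma 10 and (4.4) bound the difference by

$$C|M|\sum_{\lambda_t<\lambda\le\delta}\big(\lambda(\lambda t)^{2\alpha}+(\lambda t)^{2\alpha-1}\big)e^{-c\lambda^2t}.$$

The first summand gives $O(t^{\alpha-1/2})$. The second gives $O(1)$ if $d=2$, $O(\log t)$ if $d=3$, and $O(t^{\alpha-1/2})$ if $d\ge4$. $\square$

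## 5. Time integrability without smallness

We do not need a pointwise decay rate in time. The following integral bounds suffice.

**Proposition 12.** *Let $Y(t)=\|u(t)\|_2^2$. Then $\|Y\|_{L^2(0,\infty)}\lesssim\mathcal B$. If $d\ge3$, then also $Y\in L^1(0,\infty)$.*

*Proof.* We may assume $E>0$. Put

$$Z(t)=(\|u_0\|_1+E+E^2)^2+\int_0^tY(s)^2\,ds.$$

This is finite, and $Y\le E^2\le Z$. For almost every $|\xi|\le\delta$, (2.1), (2.3), (2.6) and (4.2) give

$$|\hat u(t,\xi)|\lesssim E^2+\|u_0\|_1+\int_0^t|\xi|e^{-c|\xi|^2(t-s)}Y(s)\,ds\lesssim Z(t)^{1/2},$$

by Cauchy–Schwarz. Splitting frequency space at radius $R\le\delta$, we obtain

$$Y\le C_1ZR^d+R^{-2}\|\nabla u\|_2^2.$$

When $Y>0$, choose $R^d=\min\{\delta^d,(2C_1)^{-1}\}\,Y/Z$. This gives $Y^{1+2/d}\lesssim Z^{2/d}\|\nabla u\|_2^2$. Therefore, almost everywhere,

$$Z'=Y^2\lesssim E^{2-4/d}Z^{2/d}\|\nabla u\|_2^2.$$

If $d=2$, Gronwall's lemma gives $Z\le Z(0)e^{CE^2}$. If $d\ge3$, integration gives

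$$Z^{1-2/d}\le Z(0)^{1-2/d}+CE^{4-4/d}.$$

In both cases $Z^{1/2}\lesssim\mathcal B$.

For the second claim, (2.3), (2.6), (4.2) and Plancherel's theorem give

$$\|U^{\rm lo}(t)\|_2\lesssim(1+t)^{-d/4}\|u_0\|_1+\int_0^t(1+t-s)^{-\frac d4-\frac12}Y(s)\,ds.$$

For $d\ge3$ the right side is in $L^2(0,\infty)$, by Young's inequality. By (2.1),

$$\|u\|_2\le\|JU^{\rm lo}\|_2+\|(u-JU)^{\rm lo}\|_2+\|u^{\rm hi}\|_2\lesssim\|U^{\rm lo}\|_2+Y+\|\nabla u\|_2.$$

Each term on the right is in $L^2(0,\infty)$. $\square$

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* By (2.3) and (4.7), the integral in (4.6) has $L^1$ norm at most a constant times

$$\mathcal I(t)=\int_0^t(1+t-s)^{\alpha-\frac12}Y(s)\,ds.$$

Since $\alpha>0$, Cauchy–Schwarz and Proposition 12 give $\mathcal I(t)\lesssim\mathcal B(1+t)^\alpha$. Together with (4.7) and Proposition 9, this proves (a).

Fix $T$. As $t\to\infty$, the part of $\mathcal I(t)$ with $s\le T$ is $O(t^{\alpha-1/2})$. The rest is at most $C(1+t)^\alpha\|Y\|_{L^2(T,\infty)}$. Letting $t\to\infty$ and then $T\to\infty$ shows that $\mathcal I(t)=o(t^\alpha)$. By dominated convergence, the right side of (4.8) is also $o(t^\alpha)$. Proposition 9 and (4.3) now give (b).

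If $d\ge3$, then $\alpha\ge\frac12$, so $\mathcal I(t)\le(1+t)^{\alpha-1/2}\|Y\|_{L^1}$. If also $|x|u_0\in L^1$, the first term in (4.8) is $O(t^{\alpha-1/2})$. This proves (c). $\square$

*Proof of Corollary 2.* The first two components of $u^\sharp$ vanish. If $a_1=a_2$, then $\theta\equiv0$. Otherwise $\theta(t)\ne0$ for all $t>0$. Since $(1-\Delta)^{-1}$ maps $L^1$ into $W^{1,1}$, the condition $\mathcal H\phi_0\in L^1$ is equivalent to $(1-\Delta)^{-1}\phi_0\in W^{2,1}$. The bounds and the equivalence therefore follow from Theorem 1(a).

By Theorem 1(b), it remains to compute the limits for $u^{\rm w}$. The dyadic piece $\sigma\sim\lambda$ of the integral defining $\Phi$ has $L^1(\mathbb R)$ norm $O(\lambda^{2\alpha}e^{-c\lambda^2})$. Hence $\Phi\in L^1$. Also $\Phi\ne0$, because $|\hat\Phi(\sigma)|$ is a positive multiple of $|\sigma|^{2\alpha}e^{-\sigma^2/2}$.

Let $p$ be a bounded function on the sphere. Substituting $|x|=c_jt+z\sqrt{\nu_jt}$ gives

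$$t^{-\alpha}\int|w_j(t,x)\,p(x/|x|)|\,dx=a_j^\alpha\int_{S^{d-1}}|p|\,d\omega\int_{|z|<\sqrt{a_jt}}|\Phi(z)|\Big(1+\frac z{\sqrt{a_jt}}\Big)^{d-1}dz.$$

The last integral tends to $\|\Phi\|_1$. The same formula shows that the complement of the shell $\big||x|-c_jt\big|<t^{3/4}$ contributes $o(1)$. Since $c_2>c_1$, the two shells are eventually disjoint, so their contributions add.

Finally, $|\Pi_jM\otimes\omega|=|\Pi_jM|$, $\omega\cdot\Pi_1M=0$ and $|\omega\cdot\Pi_2M|=|\Pi_2M|$. Rotation invariance gives the three limits. $\square$

## 7. Proof of Theorem 3

We use the following theorem of Qian–Zhang [13] and Hu–Wang [5]. For the statement in all dimensions $d\ge2$, see [12, Theorem 1.1 and Proposition 3.1].

*If the data satisfy the constraints and $\varepsilon$ is small enough, then (1.1) has a global solution with $u\in C([0,\infty);\dot B^{d/2-1}_{2,1})$. It satisfies the constraints for all times, and*

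$$\|u\|_{L^\infty\dot B^{d/2-1}_{2,1}}+\|(\phi,F-I)\|_{L^\infty\dot B^{d/2}_{2,1}}+\|u\|_{L^2\dot B^{d/2}_{2,1}}\lesssim\varepsilon.\tag{7.1}$$

The last norm is obtained by interpolating the $L^\infty$ and $L^1$ time norms given there; see [12, (4.1)].

Since $\dot B^{d/2}_{2,1}\subset L^\infty$, we may assume $|\phi|+|F-I|\le\frac12$. Then $\Lambda$ depends only on $d$. For $d=2$, (7.1) gives $E\lesssim\varepsilon$ directly, and the theorem follows.

Let $d\ge3$. By (7.1) and the Besov embeddings,

$$
\begin{aligned}
&\|u\|_{L^\infty L^d}+\|u\|_{L^2L^\infty}+\|F-I\|_{L^\infty L^\infty}\lesssim\varepsilon,\\
&\|u^{\rm hi}\|_{L^\infty(L^2\cap L^d)}+\|(\nabla F)^{\rm hi}\|_{L^\infty L^2}+\|\nabla u^{\rm hi}\|_{L^2L^2}\lesssim\varepsilon.
\end{aligned}\tag{7.2}
$$

Put $p=(2d-2)/(d-2)$. Then

$$\|u_0\|_2\le\|u_0\|_1^{1/p}\|u_0\|_d^{1-1/p}\lesssim\|u_0\|_1^{1/p}\varepsilon^{1-1/p}.\tag{7.3}$$

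The derivation of (2.1)–(2.3) was local, so it applies here. We use the decomposition

$$u=u^{\rm hi}+JU^{\rm lo}+(u-JU)^{\rm lo}.\tag{7.4}$$

*Step 1: $u\in L^\infty(0,T;L^2)$ for every $T$.* The function $U^{\rm lo}$ solves an ordinary differential equation in $L^d$ with bounded generator $\mathcal L\chi_{2\delta}(D)$ and forcing $N^{\rm lo}$. So Duhamel's formula holds with the kernel $\mathcal F^{-1}(\chi_\delta e^{t\mathcal L(\xi)})$. This kernel is bounded in the Schwartz class for $t\le T$.

Suppose $u\in L^\infty(0,T;L^r)$ with $2<r\le d$. Then $f,g,h$ and $u-JU$ belong to $L^\infty(0,T;L^{r/2})$. Young's inequality and (7.4) give $u\in L^\infty(0,T;L^{\max(2,r/2)})$. Starting from $r=d$, we reach $r=2$ after finitely many steps. Since $u$ is continuous in $L^d$, it is weakly continuous in $L^2$, and (2.6) holds.

*Step 2: a uniform bound.* Let $\|w\|_{X_T}=\sup_{t\le T}\|w(t)\|_2+\|\nabla w\|_{L^2(0,T;L^2)}$. By (2.6) and (4.2),

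$$|\widehat{U^{\rm lo}}(t,\xi)|\lesssim e^{-c|\xi|^2t}|\hat U_0|+\int_0^t|\xi|e^{-c|\xi|^2(t-s)}|(\hat f,\hat g,\hat h)(s)|\,ds.$$

Apply the Cauchy–Schwarz and Young inequalities in time, and then Plancherel's theorem. With (2.3) and (7.2), this gives

$$\|U^{\rm lo}\|_{X_T}\lesssim\|u_0\|_2+\big\||u|^2\big\|_{L^2(0,T;L^2)}\lesssim\|u_0\|_2+\varepsilon\sup_{t\le T}\|u\|_2.$$

By (2.1) and (7.2), we also have $\|(u-JU)^{\rm lo}\|_{X_T}\lesssim\varepsilon\sup_{t\le T}\|u\|_2$. Hence (7.4) gives

$$\|u\|_{X_T}\lesssim\|u_0\|_2+\varepsilon+\varepsilon\sup_{t\le T}\|u\|_2.$$

The last term is finite by Step 1, and is absorbed when $\varepsilon_0$ is small. Let $T\to\infty$ and use $\|\nabla F\|_2\lesssim\|u\|_2+\varepsilon$. We obtain $E\lesssim\|u_0\|_2+\varepsilon$.

Finally, (7.3) and $\varepsilon\le1$ give $E+E^p\lesssim\|u_0\|_1+\varepsilon$. $\square$

## 8. Proof of Theorem 4

Ornstein's theorem [11] states the following. Let $T_0,\dots,T_n$ be homogeneous constant-coefficient differential operators of the same order. If $\|T_0\zeta\|_1\le C\sum_{j\ge1}\|T_j\zeta\|_1$ for all $\zeta\in C_c^\infty(\mathbb R^d)$, then $T_0$ is a linear combination of $T_1,\dots,T_n$.

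It follows that there is no estimate

$$\|\partial_1^3\zeta\|_1\le C\|\nabla(1-\Delta)\zeta\|_1,\qquad \zeta\in C_c^\infty.$$

Indeed, applying such an estimate to $\zeta(R\,\cdot)$ and letting $R\to\infty$ would give $\|\partial_1^3\zeta\|_1\le C\|\nabla\Delta\zeta\|_1$. But for $d\ge2$, $\xi_1^3$ is not a linear combination of the polynomials $\xi_j|\xi|^2$.

We may therefore choose real $\zeta_n\in C_c^\infty$ with

$$\|\partial_1^3\zeta_n\|_1=1,\qquad\|\nabla(1-\Delta)\zeta_n\|_1\le2^{-n}.$$

Replace $\zeta_n$ by the average of $L_n$ translates with disjoint supports. This preserves both $L^1$ norms and multiplies every $H^k$ norm by $L_n^{-1/2}$. So we may also assume $\|\zeta_n\|_{H^n}\le2^{-n}$.

Translate the $\zeta_n$ so that their supports are disjoint and locally finite, and put $\zeta=\sum_n\zeta_n$. Then

$$\zeta\in H^\infty,\qquad\nabla(1-\Delta)\zeta\in L^1,\qquad\partial_1^3\zeta\notin L^1.$$

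For small $s>0$, let $\psi=s(1-\Delta)\zeta$ and define

$$\rho_0=1-\partial_1\psi,\qquad v_0=0,\qquad F_0=(I-e_1\otimes\nabla\psi)^{-1}=I+\frac{e_1\otimes\nabla\psi}{1-\partial_1\psi}.$$

These data satisfy (1.2). They belong to $L^1\cap H^\infty$ and tend to $0$ in every $L^1\cap H^k$ as $s\to0$. Hence Theorem 3 applies for small $s$. However,

$$\partial_1^2(1-\Delta)^{-1}\phi_0=-s\,\partial_1^3\zeta\notin L^1.$$

Since $a_1\ne a_2$, Corollary 2 shows that $F(t)-I\notin L^1$ for every $t>0$. $\square$

## References

Theorem and equation numbers in [8], [9] and [12] refer to the arXiv versions.

1. Y. Bai, T. Zhang, *The pointwise estimates of solutions for the 3D compressible viscoelastic fluids*, J. Differential Equations (2023).
2. A. Bonami, S. Poornima, *Nonmultipliers of the Sobolev spaces $W^{k,1}(\mathbb R^n)$*, J. Funct. Anal. 71 (1987).
3. D. Hoff, K. Zumbrun, *Multi-dimensional diffusion waves for the Navier–Stokes equations of compressible flow*, Indiana Univ. Math. J. 44 (1995).
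4. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
5. X. Hu, D. Wang, *Global existence for the multi-dimensional compressible viscoelastic flows*, J. Differential Equations 250 (2011); arXiv:1010.4351.
6. X. Hu, G. Wu, *Global existence and optimal decay rates for three-dimensional compressible viscoelastic flows*, SIAM J. Math. Anal. 45 (2013).
7. Y. Ishigaki, *Diffusion wave phenomena and $L^p$ decay estimates of solutions of compressible viscoelastic system*, J. Differential Equations 269 (2020); arXiv:2005.01398.
8. Y. Ishigaki, *On $L^1$ estimates of solutions of compressible viscoelastic system*, arXiv:2106.15266.
9. Y. Kagei, H. Takeda, *Smoothing effect and asymptotic behavior of solutions to nonlinear elastic wave equations with viscoelastic terms in the framework of $L^p$-Sobolev spaces*, arXiv:2109.04618.
10. T. Kobayashi, Y. Shibata, *Remark on the rate of decay of solutions to linearized compressible Navier–Stokes equations*, Pacific J. Math. 207 (2002).
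11. D. Ornstein, *A non-inequality for differential operators in the $L_1$ norm*, Arch. Rational Mech. Anal. 11 (1962).
12. X. Pan, J. Xu, *Global existence and optimal decay estimates of strong solutions to the compressible viscoelastic flows*, arXiv:1711.11325.
13. J. Qian, Z. Zhang, *Global well-posedness for compressible viscoelastic fluids near equilibrium*, Arch. Ration. Mech. Anal. 198 (2010).
14. M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985).
15. Y. Shibata, *On the rate of decay of solutions to linear viscoelastic equation*, Math. Methods Appl. Sci. 23 (2000).
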